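\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wfd}{wfd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
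\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sch}{\mathcal S}
\newcommand{\pair}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\title{Quasiparabolic subgroups, integral \(W\)-graphs,\\
and Cohen--Macaulay invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quasiparabolicity is a sufficient condition for a permutation representation of a Coxeter group to have a good Hecke deformation.
We prove that for symmetric groups it is also necessary: \(\Z[S_n/H]\) is the specialization of an integral \(W\)-graph if and only if \(H\) is conjugate to a quasiparabolic subgroup.
We also settle the case of lattices induced from sign-valued characters, and we obtain a necessary condition for all finite Coxeter groups without a component \(H_4\).
The same method computes the depth of every module of covariants of \(S_n\), and hence of every ring of permutation invariants, over any field.
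In characteristic other than two and three, an \(S_n\)-module has a dual Specht filtration exactly when its covariants are Cohen--Macaulay, and exactly when it has a basis adapted to the fixed spaces of the simple reflections.
\end{abstract}
\noindent\textit{Keywords:} Coxeter group; quasiparabolic subgroup; \(W\)-graph; Gelfand model; Specht filtration; Cohen--Macaulay module.

\section{Introduction}

Kazhdan and Lusztig \cite{KL} placed a \(W\)-graph on the regular representation of a Coxeter group, and Deodhar \cite{Deodhar} did the same for the cosets of a parabolic subgroup.
Rains and Vazirani \cite{RV} set out to understand which other permutation representations deform in this way, and arrived at quasiparabolic subgroups.
Lu \cite{Lu} classified these subgroups in the classical types and constructed their bar operators, from which Marberg's theory \cite{Marberg} produces canonical bases and integral \(W\)-graphs.
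In all of this work quasiparabolicity is a sufficient condition.
Marberg's introduction points out that it is not well understood which subgroups admit such deformations.

The same issue arises for Gelfand models.
Zhang \cite{Zhang} classified the models induced from quasiparabolic subgroups and asked whether their \(W\)-graphs can be realized on the induced lattices themselves.
Over a splitting field a \(W\)-graph always exists \cite{Gyoja}, so the question is an integral one.
Zhang found three induced lattices in type \(B_3\) that carry no integral \(W\)-graph, using a rank computation modulo two.
We give a general obstruction, and we show that in type \(A\) it is the only one.

The obstruction connects this question with two older ones.
The first is to recognize the modular representations of \(S_n\) that have Specht filtrations.
Hemmer and Nakano \cite{HN} translated it to the Schur algebra, Hemmer \cite{Hemmer} sought criteria internal to the symmetric group, and Paget \cite{Paget} treated the permutation modules on perfect matchings.
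The second is to decide when a ring of permutation invariants is Cohen--Macaulay.
Garsia and Stanton \cite{GS} and Reiner \cite{Reiner} gave a topological sufficient condition.
Blum-Smith and Marques \cite{BSM} determined the groups whose invariants are Cohen--Macaulay over all fields at once.
We show that, outside characteristics two and three, these two questions are the same.

We now fix the objects that appear in the statements.
Let \((W,S)\) be a finite Coxeter system.
For \(H\leq W\) and a homomorphism \(\sigma:H\to\{\pm1\}\), put
\[
 L(H,\sigma)=\Z W\otimes_{\Z H}\Z_\sigma .
\]
A \emph{\(W\)-graph lattice} is a \(\Z W\)-module isomorphic to the specialization at \(v=1\) of a \(W\)-graph module with integer weights.
No positivity, symmetry, or triangularity is required of the graph.
A \emph{rotation} is a product of two distinct reflections.
For an \(S_n\)-module \(L\) over a ring \(\OO\), put
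\[
 \GG(L)=\bigl((\OO^n)^{\otimes n}\otimes L\bigr)^{S_n},
 \qquad
 A(L)=\bigl(\OO[x_1,\ldots,x_n]\otimes L\bigr)^{S_n}.
\]
The first is a module for the Schur algebra.
The second, the \emph{module of covariants}, is a module over the symmetric polynomials.

\begin{theorem}[Characterization in type A]\label{thm:main}
Let \(H\leq S_n\) and \(\sigma:H\to\{\pm1\}\).
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item After conjugation, \(H=H_+\times H_-\leq S_a\times S_{n-a}\), where \(H_+\) and \(H_-\) are quasiparabolic and \(\sigma=\one\boxtimes\sgn\).
\item \(L(H,\sigma)\) is a \(W\)-graph lattice.
\item \(\GG(L(H,\sigma))\otimes k\) has a Weyl filtration for every field \(k\).
\item \(H\) is generated by its transpositions together with the \(3\)-cycles and double transpositions in \(\Ker\sigma\).
\end{enumerate}
In particular, \(\Z[S_n/H]\) is a \(W\)-graph lattice if and only if \(H\) is conjugate to a quasiparabolic subgroup.
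\end{theorem}

\begin{theorem}[Obstruction in general type]\label{thm:general}
Let \(W\) be a finite Coxeter group with no component of type \(H_4\).
If \(L(H,\sigma)\) is a \(W\)-graph lattice, then \(H\) is generated by its reflections together with the rotations in \(\Ker\sigma\).
\end{theorem}

\begin{theorem}[Depth and Specht filtrations]\label{thm:depth}
Let \(k\) be any field and \(L\ne0\) a finite-dimensional \(kS_n\)-module.
Then \(n-\depth A(L)\) equals the Weyl filtration dimension of \(\GG(L)\).
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item \(A(L)\) is Cohen--Macaulay.
\item \(\GG(L)\) has a Weyl filtration.
\item \(L\) has a basis such that the fixed space of each simple reflection is spanned by part of that basis.
\end{enumerate}
They imply that \(L\) has a dual Specht filtration, and they are equivalent to this when \(\operatorname{char}k\notin\{2,3\}\).
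\end{theorem}

We do not characterize the induced \(W\)-graph lattices outside type \(A\); there we prove only the necessary condition of Theorem~\ref{thm:general}.
We also do not settle the conjecture of Rains and Vazirani on bar operators for arbitrary Coxeter groups.

Section~\ref{sec:prelim} collects the quoted results and introduces a numerical defect of a lattice.
Section~\ref{sec:general} proves Theorem~\ref{thm:general}.
Section~\ref{sec:depth} proves Theorem~\ref{thm:depth} and derives a topological depth formula for permutation invariants.
Section~\ref{sec:A} proves Theorem~\ref{thm:main} and applies it to Gelfand models.

\section{Preliminary}\label{sec:prelim}

\subsection{Quasiparabolic subgroups and \texorpdfstring{\(W\)}{W}-graphs}

For \(J\subseteq S\), let \(W_J=\langle J\rangle\).
A \emph{parabolic} subgroup is a conjugate of some \(W_J\).
The Coxeter complex \(\Sigma_P\) of a parabolic subgroup \(P\) is a sphere of dimension \(\rank P-1\), and it is empty when \(P=1\).
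The stabilizers in \(P\) of its nonempty simplices are the proper parabolic subgroups of \(P\).
An element of \(P\) is \emph{elliptic} if it lies in none of them, or equivalently if it fixes no nonzero vector in the reflection representation of \(P\).

Give \(W/H\) the height \(h(wH)=\min_{u\in wH}\ell(u)\).
The subgroup \(H\) is \emph{quasiparabolic} (QP) if, for all cosets \(x\), reflections \(r\), and \(s\in S\), the equality \(h(rx)=h(x)\) forces \(rx=x\), and the inequalities \(h(rx)>h(x)\) and \(h(srx)<h(sx)\) together force \(rx=sx\) \cite{RV}.
We use this definition only through Proposition~\ref{prop:input}.

An \emph{integral \(W\)-graph} consists of a finite set of vertices, labels \(\tau(x)\subseteq S\), and integers \(\omega(x,y)\) such that
\begin{equation}\label{eq:graph}
 T_sC_x=
 \begin{cases}
 vC_x,&s\notin\tau(x),\\
 -v^{-1}C_x+\sum_{s\notin\tau(y)}\omega(x,y)C_y,&s\in\tau(x)
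 \end{cases}
\end{equation}
defines a representation of the Hecke algebra over \(\Z[v,v^{-1}]\).

For \(m\geq2\), let \(\pair_m=C_2\wr S_m\leq S_{2m}\) be the stabilizer of a perfect matching.
For a permutation group \(G\), let \(G^\circ\) be its subgroup of even permutations.

\begin{proposition}[Quasiparabolic input \cite{RV,Lu,Marberg,HY}]\label{prop:input}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A subgroup of \(S_n\) is conjugate to a QP subgroup if it is a direct product, on disjoint sets of points, of groups from the following list:
\begin{enumerate}[label=(\arabic*)]
\item \(S_m\) and \(\pair_m\);
\item \((G_1\times\cdots\times G_r)^\circ\), with \(r\geq1\) and each \(G_i\) as in (1);
\item the diagonal subgroup of \(S_m\times S_m\), and the fiber products \(S_4\times_{S_3}S_3\) and \(S_4\times_{S_3}S_4\);
\item the dihedral group of order \(10\) on five points, \(\mathrm{PSL}_2(5)\) on six points, \(\mathrm{GL}_3(2)\) on seven points, and \(\mathrm{AGL}_3(2)\) on eight points.
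\end{enumerate}
\item If \(H\leq S_n\) is QP, then \(L(H,\one)\) and \(L(H,\sgn)\) are \(W\)-graph lattices.
\item External tensor products, and induction from standard parabolic subgroups, preserve \(W\)-graph lattices.
\end{enumerate}
\end{proposition}

Part (i) is the existence half of \cite[Theorems 11 and 13]{Lu}.
Part (ii) combines \cite[Theorem 7.1]{RV}, \cite[Theorem 18]{Lu}, and \cite[Theorem 3.26]{Marberg}.
Both are summarized in \cite[Section 2]{Zhang}.
In (iii), the product graph realizes the tensor product, and the induction statement is the main theorem of \cite{HY}.

\subsection{Adapted bases and the defect}

Let \(\OO\) be \(\Z\) or a field.
The letter \(k\) denotes an arbitrary field if \(\OO=\Z\), and \(\OO\) itself otherwise.
A \emph{lattice} is an \(\OO W\)-module that is free of finite rank over \(\OO\).
For a lattice \(L\) and \(K\subseteq S\), let \(L^K\) be the submodule fixed by \(W_K\), and write \(L^s=L^{\{s\}}\).
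A basis of \(L\) is \emph{adapted} if each \(L^s\) is spanned by part of it.

Order \(S\) linearly.
For \(J\subseteq S\), define a chain complex \(C^J(L)\) by
\[
 C^J_i(L)=\bigoplus_{K\subseteq J,\ |K|=i}L^K .
\]
Its differential is the alternating sum of the inclusions \(L^K\subseteq L^{K\setminus\{s\}}\).
For \(L\ne0\), the \emph{defect} of \(L\) over \(k\) is
\[
 d_k(L)=\max\{i:H_i(C^J(L)\otimes_\OO k)\ne0\text{ for some }J\subseteq S\}.
\]
Taking \(J=\varnothing\) shows that \(d_k(L)\geq0\).
Parts (ii) and (iii) of the next lemma are a form of Garsia's criterion for balanced Cohen--Macaulay complexes; see \cite{GS}.

\begin{lemma}\label{lem:adapted}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every \(W\)-graph lattice has an adapted basis.
\item If \(L\) has an adapted basis, then \(d_k(L)=0\).
\item If \(\OO=k\) and \(d_k(L)=0\), then \(L\) has an adapted basis.
\end{enumerate}
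\end{lemma}
\begin{proof}
(i) Put \(v=1\) in \eqref{eq:graph}.
Then \(s\) fixes the span \(U\) of the \(C_x\) with \(s\notin\tau(x)\), and it acts by \(-1\) on the torsion-free group \(L/U\).
Hence \(L^s=U\).

(ii) For a basis vector \(b\), let \(I(b)=\{s:b\in L^s\}\).
The complex \(C^J(L)\) is the direct sum, over all \(b\), of the augmented chain complexes of the simplices with vertex sets \(I(b)\cap J\).
Over any ring, such a complex is exact if the vertex set is nonempty, and it is concentrated in degree zero otherwise.

(iii) For disjoint \(I,J\subseteq S\), let \(C^{I,J}\) be the complex with terms \(L^{I\cup K}\), \(K\subseteq J\), placed in degree \(|K|\).
Thus \(C^{\varnothing,J}=C^J(L)\).
For \(s\notin I\cup J\), the subcomplex \(C^{I,J}\) of \(C^{I,J\cup\{s\}}\) gives an exact sequence
\[
 H_{i+1}(C^{I,J\cup\{s\}})\longrightarrow H_i(C^{I\cup\{s\},J})\longrightarrow H_i(C^{I,J}).
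\]
By induction on \(|I|\), no \(C^{I,J}\) has homology in positive degree.

Choose a complement \(L_I\) to \(\sum_{s\notin I}L^{I\cup\{s\}}\) in \(L^I\).
Since \(L_I\cong H_0(C^{I,S\setminus I})\), taking Euler characteristics gives
\[
 \dim L_I=\sum_{K\supseteq I}(-1)^{|K\setminus I|}\dim L^K .
\]
M\"obius inversion yields \(\dim L^K=\sum_{I\supseteq K}\dim L_I\).
Descending induction on \(K\) gives \(L^K=\sum_{I\supseteq K}L_I\), so these sums are direct.
A union of bases of the \(L_I\) is adapted.
\end{proof}

For a parabolic subgroup \(P\), let \(C(P,H,\sigma)\) be the complex of augmented integral cochains \(\varphi\) on \(\Sigma_P\) such that \(\varphi(gF)=\sigma(g)\varphi(F)\) for all \(g\in H\cap P\).
We orient simplices by their types.
We place cochains of dimension \(j\) in degree \(\rank P-1-j\).

\begin{lemma}\label{lem:topological}
Each \(C^J(L(H,\sigma))\) is a direct sum of complexes \(C(P,H,\sigma)\), and every parabolic subgroup \(P\) occurs for some \(J\).
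\end{lemma}
\begin{proof}
Realize \(L(H,\sigma)\) as the functions \(\varphi:W\to\Z\) with \(\varphi(wh)=\sigma(h)\varphi(w)\) for \(h\in H\), with \(W\) acting by left translation.
Then \(L^K\) consists of those functions that are constant on the cosets \(W_Kw\).

Decompose according to the double cosets \(W_JgH\), and put \(P=g^{-1}W_Jg\).
A function on \(W_JgH\) is determined by its restriction to \(W_Jg\), which may be any \((H\cap P)\)-equivariant function.
The cosets of \(W_K\) in \(W_Jg\) are the simplices of \(\Sigma_P\) of cotype \(K\).
Under this identification the differential is the coboundary, up to a sign depending only on types.
\end{proof}

When \(\sigma\) is trivial on \(H\cap P\), the complex \(C(P,H,\sigma)\) is the augmented cellular cochain complex of \(\Sigma_P/(H\cap P)\).

\subsection{Schur algebras}

Let \(V=\OO^n\), and let \(\Sch_\OO=\End_{S_n}(V^{\otimes n})\) be the Schur algebra.
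The standard bilinear form on \(V^{\otimes n}\) defines the transposition \(\xi\mapsto\xi^{\mathsf t}\) of \(\Sch_\OO\).
Over a field, it also defines the contravariant dual \(M^\vee\) of a module \(M\).

For a weight \(\alpha\), let \(\xi_\alpha\) be the weight idempotent.
The stabilizer in \(S_n\) of the tensor \(e^\alpha=e_1^{\otimes\alpha_1}\otimes\cdots\otimes e_n^{\otimes\alpha_n}\) is a standard parabolic subgroup \(W_K\), and every \(K\) arises in this way.
We have
\begin{equation}\label{eq:weights}
 \xi_\alpha\GG(L)\cong L^K,\qquad
 \GG(\OO[S_n/W_K])\cong\Sch_\OO\xi_\alpha .
\end{equation}
The first isomorphism takes the coefficient of \(e^\alpha\).
Under the second, \(\xi_\alpha\) corresponds to \(\sum_{g\in S_n/W_K}ge^\alpha\otimes gW_K\).

Write \(\Delta(\lambda)\), \(\lambda\vdash n\), for the Weyl modules of \(\Sch_k\).
Their weight spaces of weight \((1^n)\) are the dual Specht modules.
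The algebra \(\Sch_k\) has finite global dimension, and the \emph{Weyl filtration dimension} of \(M\ne0\) is
\[
 \wfd M=\max\{i:\Ext^i(\Delta(\lambda),M^\vee)\ne0\text{ for some }\lambda\}.
\]

\begin{proposition}[Weyl filtrations \cite{Donkin,Jantzen,HN}]\label{prop:Schur}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \(M\) has a Weyl filtration if and only if \(\wfd M=0\).
\item If \(D\) has a Weyl filtration and \(\lambda\) is dominance-maximal among its factors, then \(\Delta(\lambda)\) embeds in \(D\) with Weyl-filtered quotient.
The multiplicities of the factors are determined by the character of \(D\).
\item For each composition \(\beta\) of \(n\), the module \(\Lambda^\beta=\bigotimes_i\Lambda^{\beta_i}V\) has a Weyl filtration.
The highest weight of \(\Lambda^{\lambda'}\) is \(\lambda\), where \(\lambda'\) is the transpose of \(\lambda\).
\item If \(\operatorname{char}k\notin\{2,3\}\), then a \(kS_n\)-module \(L\) has a dual Specht filtration if and only if \(\GG(L)\) has a Weyl filtration.
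\end{enumerate}
\end{proposition}

Parts (i)--(iii) are standard.
Part (iv) is the theorem of Hemmer and Nakano \cite[Section 3]{HN}.

\section{General type Coxeter group}\label{sec:general}

\begin{theorem}\label{thm:obstruction}
Suppose that \(W\) has no component of type \(H_4\), and that \(d_{\F_p}(L(H,\sigma))=0\) for every prime \(p\).
Then \(H\) is generated by its reflections together with the rotations in \(\Ker\sigma\).
\end{theorem}

By Lemma~\ref{lem:adapted}(i)--(ii), this implies Theorem~\ref{thm:general}.

\begin{remark}[Comparison with the literature]
We pass to a minimal parabolic subgroup on which a quotient group acts freely.
This idea is taken from Blum-Smith and Marques \cite{BSM}, who use it for permutation groups.
For \(\sigma=\one\), the conclusion is closely related to Lange's description of the linear quotients that are homology manifolds \cite{Lange2}.
What we add is the sign character and the link with \(W\)-graphs.
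Lange's theorem \cite{Lange1} is used only for components of type \(E_8\).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
For a parabolic subgroup \(P\), let \(N(P)\) be the subgroup generated by the reflections of \(H\cap P\) and the rotations of \(\Ker\sigma\cap P\).
It is normal in \(H\cap P\).
Suppose that \(N(W)\ne H\), and choose \(P\) minimal with \(N(P)\ne H\cap P\).
Put
\[
 G=H\cap P,\qquad N=N(P),\qquad Q=G/N,\qquad \Sigma=\Sigma_P,\qquad d=\rank P-1 .
\]
A group of rank at most one contains only the identity and possibly a reflection, so \(d\geq1\).

By minimality, every nonelliptic element of \(G\) lies in \(N\).
Thus \(N\) contains the stabilizer in \(G\) of each nonempty simplex, and \(Q\) permutes the cells of \(\Sigma/N\) freely.
By Lemma~\ref{lem:topological}, the complex \(C(P,H,\sigma)\otimes\F_p\) is exact at the cochains of each dimension less than \(d\), for every \(p\).

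\smallskip\noindent\emph{Step 1: \(N\) contains no reflection.}
Otherwise \(H^d(\Sigma;\Q)^N=0\), so \(\Sigma/N\) has Euler characteristic one.
This number is divisible by \(|Q|>1\), which is impossible.
Hence \(N\) is generated by rotations, and \(\sigma|_N=1\).

\smallskip\noindent\emph{Step 2: \(\sigma|_G=1\).}
The stabilizers of nonempty simplices lie in \(\Ker\sigma\).
Each \(G\)-orbit of nonempty simplices therefore supports an equivariant cochain with values \(\pm1\), and these cochains form a basis in nonnegative dimensions.
If \(\sigma|_G\ne1\), the empty simplex supports no nonzero equivariant cochain.
In that case \(C(P,H,\sigma)\otimes\F_2\) is the unaugmented cochain complex of \(\Sigma/G\).
Its cohomology in dimension \(0<d\) is nonzero, a contradiction.

\smallskip\noindent\emph{Step 3: \(Q\) is perfect.}
We now know that
\begin{equation}\label{eq:vanish}
 \widetilde H^j(\Sigma/G;\F_p)=0\qquad\text{for all }j<d\text{ and all }p .
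\end{equation}
In rank two, each nonidentity element is a reflection or a rotation, and Step 2 would give \(N=G\).
So \(d\geq2\).
The connected covering \(\Sigma/N\to\Sigma/G\) has group \(Q\).
Hence \(\Hom(Q,\F_p)\) embeds in \(H^1(\Sigma/G;\F_p)=0\) for all \(p\), and \(Q\) is perfect.
By Burnside's theorem, at least three primes divide \(|Q|\).

\smallskip\noindent\emph{Step 4: every component of \(P\) has type \(E_8\).}
Let \(P_1\) be an irreducible component.
The kernel of the projection \(G\to P_1\) consists of nonelliptic elements.
Thus \(Q\) is a subquotient of \(P_1\), and \(P_1\) is not solvable.
This excludes the dihedral groups and \(F_4\).

For each prime \(p\) dividing \(|Q|\), some \(p\)-element of \(G\) lies outside \(N\).
Its projection \(g\) is an elliptic \(p\)-element of \(P_1\).
In type \(H_3\) this forces \(p=2\), since an element of odd order fixes a nonzero vector of \(\mathbb R^3\).
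Type \(H_3\) is therefore excluded, and \(H_4\) is excluded by hypothesis.

So \(P_1\) is a Weyl group.
The characteristic polynomial of \(g\) is a product of cyclotomic polynomials \(\Phi_{p^j}\) with \(j\geq1\).
Hence \(\det(1-g)\) is a power of \(p\), and \(p-1\) divides the rank.
The index of connection divides \(\det(1-g)\), because \(1-g\) maps the weight lattice into the root lattice.
Since this holds for three different primes, the index is one.
The only remaining type is \(E_8\), and the three primes are \(2,3,5\).
This step already finishes the proof when \(W\) has no component \(E_8\).

\smallskip\noindent\emph{Step 5: type \(E_8\).}
Now \(d\geq7\).
The quotient of a sphere by a finite linear group generated by rotations is again a sphere \cite{Lange1}.
Thus \(Q\) acts freely on \(\Sigma/N\cong S^d\), and
\[
 H^3(\Sigma/G;\F_3)\cong H^3(Q;\F_3).
\]
A Sylow \(3\)-subgroup \(Z\) of \(Q\) is nontrivial, and it is cyclic because it acts freely on a sphere.
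By Swan's theorem, \(H^*(Q;\F_3)\) is the ring of invariants of the normalizer of \(Z\) in \(H^*(Z;\F_3)\).
The normalizer acts on \(Z\) through \(\pm1\), so it acts trivially on \(H^3(Z;\F_3)\cong\F_3\).
This contradicts \eqref{eq:vanish}.
\end{proof}

\begin{example}[The three lattices in type \(B_3\)]
Let \(\varepsilon\) be the product of the signs of a signed permutation, and let \(\delta\) be the sign of its underlying permutation.
Let \(W^+\) be the even subgroup of \(B_3\), and put \(K=S_3\times\langle-I\rangle\).
The lattices excluded in \cite[Section 7.3]{Zhang} are \(L(W^+,\delta)\), \(L(K,\varepsilon)\), and \(L(K,\delta)\).

The group \(W^+\) has no reflections and \(\delta\) is nontrivial on it, so the first lattice fails Theorem~\ref{thm:general}.
The reflections and rotations of \(K\) outside \(S_3\) are the three rotations \(-(ij)\).
Both \(\varepsilon\) and \(\delta\) take the value \(-1\) on them.
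The permitted generators give only \(S_3\), so the other two lattices fail as well.
\end{example}

\section{Type A Coxeter group: filtrations and depth}\label{sec:depth}

In this section \(W=S_n\).

\begin{theorem}\label{thm:dimension}
Let \(L\ne0\) be an \(\OO S_n\)-lattice.
\begin{enumerate}[label=(\roman*)]
\item \(\wfd(\GG(L)\otimes_\OO k)=d_k(L)\).
\item If \(\OO=k\), then \(n-\depth A(L)=\wfd\GG(L)\).
\end{enumerate}
\end{theorem}

\begin{corollary}[Depth of permutation invariants]\label{cor:Hochster}
For every \(H\leq S_n\) and every field \(k\),
\[
 \depth k[x_1,\ldots,x_n]^H
 =n-\max\{\rank P-1-j:\widetilde H^j(\Sigma_P/(H\cap P);k)\ne0\},
\]
where \(P\) runs over the parabolic subgroups of \(S_n\).
If \(\operatorname{char}k\notin\{2,3\}\), then \(k[S_n/H]\) has a Specht filtration if and only if \(k[x_1,\ldots,x_n]^H\) is Cohen--Macaulay.
\end{corollary}
\begin{proof}
We have \(A(k[S_n/H])\cong k[x_1,\ldots,x_n]^H\).
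Fixed spaces of permutation lattices commute with base change, so the formula follows from Theorem~\ref{thm:dimension} and Lemma~\ref{lem:topological}.
The last assertion follows from Proposition~\ref{prop:Schur}(i),(iv) and the self-duality of \(k[S_n/H]\).
\end{proof}

\begin{remark}[Comparison with the literature]
That vanishing of these cohomology groups below the top dimension makes the invariant ring Cohen--Macaulay is due to Garsia and Stanton \cite{GS} and Reiner \cite{Reiner}.
Corollary~\ref{cor:Hochster} includes the converse over each individual field.
For permutation modules, that converse is in the spirit of the square-free degeneration theorem of Conca and Varbaro \cite{CV}.
Our proof is different and applies to all modules.
The resolution of exterior powers used below goes back to Akin and Buchsbaum \cite{AB}.
\end{remark}

\subsection{Two lemmas on Ext groups}

Put \(M=\GG(L)\otimes_\OO k\).
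A \emph{Young permutation lattice} is a finite direct sum of lattices \(\OO[S_n/W_K]\).
The first lemma computes \(\Ext(D,M^\vee)\) for suitable modules \(D\).
The second says when such modules detect \(\wfd M\).

\begin{lemma}\label{lem:Ext}
Let \(Y_\bullet\) be a bounded complex of Young permutation lattices in nonnegative degrees.
Suppose that \(\GG(Y_\bullet)\otimes k\) is a resolution of a module \(D\).
Then
\[
 \Ext^i(D,M^\vee)\cong H_i\bigl((Y_\bullet\otimes L)^{S_n}\otimes k\bigr)^* .
\]
\end{lemma}
\begin{proof}
For a lattice \(Y\), contract the two factors \(V^{\otimes n}\) by the standard form.
This gives a map, natural in \(Y\),
\[
 \GG(Y)^{\mathsf t}\otimes_{\Sch_\OO}\GG(L)\longrightarrow(Y\otimes L)^{S_n},
\]
where \(\GG(Y)^{\mathsf t}\) is \(\GG(Y)\) made into a right module by transposition.

Take \(Y=\OO[S_n/W_K]\).
By \eqref{eq:weights}, the source is \(\xi_\alpha\GG(L)\cong L^K\).
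The target is also \(L^K\), through the coefficient of the identity coset.
Contracting with the generator \(\sum_gge^\alpha\otimes gW_K\) shows that the map is the identity of \(L^K\).
So it is an isomorphism for every Young permutation lattice.

By \eqref{eq:weights}, the modules \(P_i=\GG(Y_i)\otimes k\) are projective.
Finally, \(\Hom(P_i,M^\vee)=(P_i^{\mathsf t}\otimes_{\Sch_k}M)^*\), and the formula follows.
\end{proof}

\begin{lemma}\label{lem:detect}
Let \(\mathcal D\) be a family of Weyl-filtered modules.
Suppose that each \(\lambda\vdash n\) is dominance-maximal among the factors of some member of \(\mathcal D\).
Then
\[
 \wfd M=\max\{i:\Ext^i(D,M^\vee)\ne0\text{ for some }D\in\mathcal D\}.
\]
\end{lemma}
\begin{proof}
Put \(g=\wfd M\).
For \(i>g\), the functor \(\Ext^i(-,M^\vee)\) vanishes on all Weyl-filtered modules.
Choose \(\lambda\) with \(\Ext^g(\Delta(\lambda),M^\vee)\ne0\).
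By Proposition~\ref{prop:Schur}(ii), there is an exact sequence \(0\to\Delta(\lambda)\to D\to D'\to0\) with \(D\in\mathcal D\) and \(D'\) Weyl-filtered.
Since \(\Ext^{g+1}(D',M^\vee)=0\), the group \(\Ext^g(D,M^\vee)\) maps onto \(\Ext^g(\Delta(\lambda),M^\vee)\).
\end{proof}

\subsection{Exterior powers and the coinvariant algebra}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(i)]
Fix \(J\subseteq S\), and let \(\beta\) be the composition with \(W_J=\prod_iS_{\beta_i}\).
Let \(Y_i\) be the direct sum, over \(K\subseteq J\) with \(|K|=i\), of the \(\OO\)-valued functions on \(S_n/W_K\).
Take the alternating sum of the pullback maps as differential.
Then \((Y_\bullet\otimes L')^{S_n}=C^J(L')\) for every lattice \(L'\).
In particular, \(\GG(Y_\bullet)=C^J(V^{\otimes n})\).

Over \(\Z\), Young permutation lattices are \(W\)-graph lattices by Proposition~\ref{prop:input}(iii), so they have adapted bases.
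Their fixed spaces commute with base change, and \(V^{\otimes n}\) is one of them.
By Lemma~\ref{lem:adapted}, the complex \(\GG(Y_\bullet)\otimes k\) is a resolution of
\[
 (k^n)^{\otimes n}\Big/\sum_{s\in J}\bigl((k^n)^{\otimes n}\bigr)^s=\Lambda^\beta .
\]
This equality holds in characteristic two as well, because the symmetric tensors in \(k^n\otimes k^n\) are spanned by the squares \(u\otimes u\).

Lemma~\ref{lem:Ext} gives
\[
 \Ext^i(\Lambda^\beta,M^\vee)\cong H_i(C^J(L)\otimes k)^* .
\]
By Proposition~\ref{prop:Schur}(iii), the modules \(\Lambda^\beta\) satisfy the hypothesis of Lemma~\ref{lem:detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(ii)]
Write \(\Z[x]=\Z[x_1,\ldots,x_n]\).
Let \(\Lambda_\Z\) be its ring of symmetric polynomials, let \(\Lambda_+\) be the ideal of positive degree in \(\Lambda_\Z\), and put \(R=\Z[x]/\Lambda_+\Z[x]=\bigoplus_dR_d\).

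The Schubert polynomials \(\mathfrak S_w\), \(w\in S_n\), form a \(\Lambda_\Z\)-basis of \(\Z[x]\).
Those with no right descent in \(K\) form a \(\Lambda_\Z\)-basis of \(\Z[x]^{W_K}\) \cite{Macdonald}.
For \(s\in S\), the classes of the \(\mathfrak S_w\) with \(ws>w\) span a direct summand of \(R\) of rank \(n!/2\), which \(s\) fixes.
This is the rank of \(R^s\), because \(R\otimes\Q\) is the regular representation.
So these classes span \(R^s\).
Hence each \(R_d\) has an adapted basis, and
\begin{equation}\label{eq:coinv}
 R^K=\Z[x]^{W_K}/\Lambda_+\Z[x]^{W_K}.
\end{equation}

Put \(D_d=\GG(R_d)\otimes_\Z k\).
By part (i) and Lemma~\ref{lem:adapted}(ii), each nonzero \(D_d\) has a Weyl filtration.
Comparing characters, the multiplicity of \(\Delta(\mu)\) in \(D_d\) equals that of the irreducible character \(\chi^\mu\) in \(R_d\otimes\Q\).
The largest degree in which \(\chi^\mu\) occurs is
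\[
 d(\mu)=\binom n2-\sum_i\binom{\mu_i}2
\]
by the fake degree formula \cite{Stanley}.
If \(\mu\) strictly dominates \(\lambda\), then \(d(\mu)<d(\lambda)\).
Thus \(\lambda\) is maximal among the factors of \(D_{d(\lambda)}\), and Lemma~\ref{lem:detect} applies to the family \(\{D_d\}\).

Let \(Y_\bullet\) be the Koszul complex of \(k[x]\) with respect to the elementary symmetric polynomials.
In each internal degree it is a complex of Young permutation lattices, since \(S_n\) permutes the monomials.
The weight spaces of \(\GG(Y_\bullet)\) are the Koszul complexes of the modules \(k[x]^{W_K}\), which are free over \(\Lambda_k=\Lambda_\Z\otimes k\).
By \eqref{eq:coinv}, the part of \(\GG(Y_\bullet)\) of internal degree \(d\) therefore resolves \(D_d\).

On the other hand, \((Y_\bullet\otimes L)^{S_n}\) is the Koszul complex of \(A(L)\).
Lemma~\ref{lem:Ext} gives
\[
 \Ext^i(D_d,M^\vee)\cong\bigl(\operatorname{Tor}_i^{\Lambda_k}(A(L),k)_d\bigr)^* .
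\]
So \(\wfd M\) is the projective dimension of the finitely generated graded \(\Lambda_k\)-module \(A(L)\).
The Auslander--Buchsbaum formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The depth formula is Theorem~\ref{thm:dimension}(ii).
The module \(A(L)\) is nonzero and torsion-free over \(\Lambda_k\), so it has dimension \(n\).
Thus (i) and (ii) are equivalent by Proposition~\ref{prop:Schur}(i).
The equivalence of (ii) and (iii) follows from Theorem~\ref{thm:dimension}(i) and Lemma~\ref{lem:adapted}.

Taking the weight space of weight \((1^n)\) turns a Weyl filtration of \(\GG(L)\) into a dual Specht filtration of \(L\).
The converse outside characteristics two and three is Proposition~\ref{prop:Schur}(iv).
\end{proof}

\begin{example}[A cyclic group]
Let \(\operatorname{char}k=p\geq5\), and let \(H\leq S_p\) be generated by a \(p\)-cycle.
It meets every proper parabolic subgroup trivially, and it acts freely on \(\Sigma_{S_p}=S^{p-2}\).
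The first nonzero reduced cohomology of the quotient is in dimension one.
Corollary~\ref{cor:Hochster} gives depth \(p-(p-3)=3\), in agreement with \cite{ES}.
\end{example}

\begin{example}[Foulkes modules]
Let \(\operatorname{char}k=p\geq5\) and \(H=S_m\wr S_r\leq S_{mr}\).
Then \(k[S_{mr}/H]\) has a Specht filtration if and only if \(m\leq2\) or \(r<p\).

For \(m\leq2\), the group is QP, so Proposition~\ref{prop:input} and Lemma~\ref{lem:adapted} give defect zero; the case \(m=2\) was treated by Paget \cite{Paget}.
For \(r<p\), the module is a direct summand of \(k[S_{mr}/S_m^r]\), so again its defect is zero.

Suppose that \(m\geq3\) and \(r\geq p\).
Arrange the first \(p\) blocks as the rows of an array, and let \(P\cong S_p^m\) be the product of the symmetric groups of its columns.
Then \(H\cap P\) is the diagonal \(S_p\).
Its stabilizers on \(\Sigma_P\) have order prime to \(p\), so
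\[
 H^j(\Sigma_P/S_p;k)\cong H^j(S_p;k)\qquad\text{for }j<m(p-1)-1 .
\]
The right side is nonzero for \(j=2p-3\), which lies in this range.
Hence the defect is positive.
\end{example}

\section{Type A Coxeter group: natural lattices and Gelfand models}\label{sec:A}

\begin{theorem}\label{thm:structure}
If \((H,\sigma)\) satisfies condition (d) of Theorem~\ref{thm:main}, then \(H\) is a direct product, on disjoint sets of points, of groups listed in Proposition~\ref{prop:input}(i).
On each factor, \(\sigma\) is either trivial or the sign character.
\end{theorem}

\begin{remark}[Comparison with the literature]
The list of groups generated by transpositions, \(3\)-cycles, and double transpositions is known; see Huffman \cite{Huffman}, Lange and Mikhailova \cite{LM}, and Lu \cite{Lu}.
We include a proof in order to keep track of \(\sigma\) and to match the result exactly with Proposition~\ref{prop:input}(i).
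\end{remark}

\subsection{The transitive case}

\begin{lemma}\label{lem:transitive}
Let \(G\) be a transitive permutation group generated by transpositions, \(3\)-cycles, and double transpositions.
Then \(G\) is \(S_m\), \(S_m^\circ\), \(\pair_m\), \(\pair_m^\circ\), or one of the four groups in Proposition~\ref{prop:input}(i)(4).
\end{lemma}
\begin{proof}
Suppose first that \(G\) is primitive and does not contain the alternating group.
By Jordan's theorems, it contains no transposition or \(3\)-cycle, and its degree is at most eight \cite[Section 3.3]{DM}.
Among the primitive groups of these degrees, those of this kind containing a double transposition are the dihedral group of order \(10\), \(\mathrm{AGL}_1(5)\), \(\mathrm{PSL}_2(5)\), \(\mathrm{PGL}_2(5)\), \(\mathrm{GL}_3(2)\), and \(\mathrm{AGL}_3(2)\).
The second and fourth contain odd permutations, so double transpositions do not generate them.

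Now let \(G\) preserve a system of \(m\geq2\) blocks of size at least two.
Some generator moves a block, and it moves at most four points.
So the blocks are pairs, and every generator that moves a block interchanges exactly two of them.
There are no \(3\)-cycles among the generators.

Choose generators whose block interchanges form a spanning tree.
Label the two points of each block \(+\) and \(-\) so that these generators preserve the labels.
They generate the standard complement \(S_m\) in \(\pair_m=\F_2^m\rtimes S_m\).
Every generator of \(G\) is an element of this complement times a vector of weight at most two.
Hence \(G=U\rtimes S_m\), where \(U\) is zero, the even-weight subspace, or \(\F_2^m\).
Transitivity excludes \(U=0\).
\end{proof}

\subsection{Linking the orbits}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let \(\mathcal T\) be the generating set in condition (d).
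It is stable under conjugation by \(H\).
Let \(B_1,B_2,\ldots\) be the orbits of \(H\).
Let \(G_i\) be the projection of \(H\) to \(\Sym(B_i)\), and put \(K_i=H\cap\Sym(B_i)\), a normal subgroup of \(G_i\).
Each \(G_i\) satisfies the hypothesis of Lemma~\ref{lem:transitive}.

Call \(B_i\) and \(B_j\) \emph{linked} if \(i\ne j\) and \(\mathcal T\) contains an element \(tt'\), where \(t\) and \(t'\) are transpositions of \(B_i\) and \(B_j\) respectively.
Then \(H\) is the direct product of its factors on the connected components of this graph.
Fix one such factor \(F\).
If its component is a single orbit, Lemma~\ref{lem:transitive} identifies \(F\).

Suppose that the component has at least two orbits.
Then each \(G_i\) contains a transposition, so it is a symmetric group or some \(\pair_m\).
In both cases its transpositions are conjugate.
Consequently, if \(B_i\) is linked to \(B_j\), then for every transposition \(u\in G_i\) there is a transposition \(u'\in G_j\) with \(uu'\in\mathcal T\).

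If \(G_i=\pair_m\), some element of \(\mathcal T\) interchanges two of its pairs.
That element lies in \(K_i\), and its normal closure is \(\pair_m^\circ\).
Call \(B_i\) \emph{thin} if \(K_i\) does not contain \(G_i^\circ\).
For a thin orbit, therefore, \(G_i=S_m\) with \(m\geq3\).
Moreover, either \(K_i=1\), or \(m=4\) and \(K_i\) is the normal Klein four group.
In particular, \(K_i\) contains no \(3\)-cycle.

\smallskip\noindent\emph{No orbit is thin.}
Then \(F\) contains \(\prod_iG_i^\circ\).
The quotient is a subspace of \(\prod_iG_i/G_i^\circ\), and by connectedness it contains all vectors of even weight.
So \(F\) is \(\prod_iG_i\) or \((\prod_iG_i)^\circ\).

\smallskip\noindent\emph{Some orbit \(B_i\) is thin.}
Choose transpositions \(t,u\) of \(B_i\) such that \(tu\) is a \(3\)-cycle.
If \(B_i\) were linked to two different orbits, there would be elements \(tt'\) and \(uu''\) of \(\mathcal T\) with \(t'\) and \(u''\) in different orbits.
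Their commutator would be a \(3\)-cycle in \(K_i\).
Thus \(B_i\) is linked to a unique orbit \(B_j\).

Take \(tt',uu'\in\mathcal T\) with \(t',u'\in G_j\).
If \(t'\) and \(u'\) commuted, then \((tt'uu')^2\) would be a \(3\)-cycle in \(K_i\).
So \(t'u'\) is a \(3\)-cycle.
It is not in \(K_j\), since otherwise \(tu\in K_i\).
Hence \(B_j\) is also thin, and the component is \(\{B_i,B_j\}\).

By Goursat's lemma, \(F\) is the fiber product for an isomorphism \(G_i/K_i\cong G_j/K_j\) that matches the classes of transpositions.
If both kernels are trivial, this isomorphism is induced by a bijection of the orbits, and \(F\) is diagonal.
Otherwise the common quotient is \(S_3\), and \(F\) is one of the two fiber products in the list.
In all of these cases \(F\) contains no transposition.

\smallskip\noindent\emph{The character.}
If \(F\) contains no transposition, then it is generated by elements of \(\Ker\sigma\).
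Otherwise \(F=\prod_iG_i\), with each \(G_i\) a symmetric group or some \(\pair_m\).
The character \(\sigma\) is constant on the transpositions of each \(G_i\).
Its values on linked orbits agree, because \(\sigma(t)\sigma(t')=\sigma(tt')=1\).
So \(\sigma\) or \(\sigma\cdot\sgn\) is trivial on \(\mathcal T\cap F\), and hence on \(F\).
\end{proof}

\subsection{Completion and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a).
Then \(L(H,\sigma)\) is induced from the lattice \(L(H_+,\one)\boxtimes L(H_-,\sgn)\) of \(S_a\times S_{n-a}\).
Proposition~\ref{prop:input}(ii)--(iii) gives (b).

Assume (b).
Lemma~\ref{lem:adapted} gives \(d_k(L(H,\sigma))=0\) for every field \(k\).
By Theorem~\ref{thm:dimension}(i) and Proposition~\ref{prop:Schur}(i), this vanishing is equivalent to (c).

Assume (c).
Then all the defects vanish.
The rotations of \(S_n\) are the \(3\)-cycles and double transpositions, so Theorem~\ref{thm:obstruction} gives (d).

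Assume (d).
Let \(H_+\) be the product of the factors in Theorem~\ref{thm:structure} on which \(\sigma\) is trivial, and let \(H_-\) be the product of the others.
After conjugation they act on \(\{1,\ldots,a\}\) and on its complement, and both are QP by Proposition~\ref{prop:input}(i).
This is (a).

If \(\sigma=\one\), this argument gives \(H=H_+\), which proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:QP}
A subgroup \(H\leq S_n\) is conjugate to a QP subgroup if and only if \(k[x_1,\ldots,x_n]^H\) is Cohen--Macaulay for every field \(k\).
In that case \(k[S_n/H]\) has both a Specht filtration and a dual Specht filtration in every characteristic.
\end{corollary}
\begin{proof}
For a permutation lattice, \(\GG\) commutes with base change.
Apply Theorems~\ref{thm:main} and \ref{thm:depth}, together with self-duality.
\end{proof}

Combined with condition (d), this recovers the main theorem of \cite{BSM}.

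The classification in \cite{Zhang} assumes that each inducing subgroup is QP and that each inducing character extends to an ambient parabolic subgroup.
In type \(A\), both assumptions follow from the existence of \(W\)-graphs on the induced lattices.
For \(n=2m+q\), with \(\pair_0=1\) and \(\pair_1=S_2\), put
\[
 R_q=\Ind_{\pair_m\times S_q}^{S_n}(\one\boxtimes\sgn).
\]

\begin{corollary}[Integral Gelfand models]
Let \(n\geq5\).
Suppose that \(\sum_i\Ind_{H_i}^{S_n}\sigma_i\) contains every irreducible character exactly once, where the \(H_i\) are arbitrary subgroups and \(\sigma_i:H_i\to\{\pm1\}\).
If every \(L(H_i,\sigma_i)\) is a \(W\)-graph lattice, then the family of induced characters is \(\{R_q\}_q\) or \(\{\sgn\cdot R_q\}_q\).
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(a), each \(H_i\) is conjugate to a product of QP subgroups of the two factors of some \(S_a\times S_{n-a}\).
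Such a product is QP \cite[Section 3]{RV}, and \(\sigma_i\) extends to \(S_a\times S_{n-a}\).
The family is therefore a quasiparabolic Gelfand model, and \cite[Theorem 3.1]{Zhang} states that for \(n\geq5\) these are the only two.
\end{proof}

\begin{example}[Lattices without a \(W\)-graph]
Condition (d) fails, with \(\sigma=\one\), for \(S_3\wr S_2\) and for \(\mathrm{PGL}_2(5)\) in \(S_6\).
The permitted generators give only \(S_3\times S_3\) and \(\mathrm{PSL}_2(5)\), respectively.
The second lattice is the twist of \(\Z[S_6/S_5]\) by an outer automorphism, and \(\Z[S_6/S_5]\) does carry a \(W\)-graph.

Condition (d) also fails for \(\pair_m\) when \(\sigma\) is the sign of the induced permutation of the pairs.
Finally, \(\langle(12)(34)\rangle\) is QP in \(S_2\times S_2\) and its nontrivial character extends to \(S_2\times S_2\), yet the induced lattice carries no integral \(W\)-graph.
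Thus the phenomenon found in type \(B_3\) in \cite{Zhang} already occurs for individual inducing terms in \(S_4\).
\end{example}

\end{document}
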